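# Functoriality of supercuspidal L-packets via the simply connected cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgeois and Mezo proved that Kaletha's supercuspidal L-packets are compatible with homomorphisms that have central kernel and abelian cokernel. We give a short proof. The representation from which $\pi_{S,\theta}$ is induced is the product of $\theta$ and an operator defined on the simply connected cover. Functoriality then follows from one orbit decomposition. The proof does not require the groups to be quasi-split, and it also gives the refinement in terms of component groups.

## 1. Introduction

Let $F$ be a non-archimedean local field of any characteristic, with residue field $k$ of characteristic $p$, Weil group $W_F$ and absolute Galois group $\Gamma$. Let $G$ and $G'$ be connected reductive $F$-groups that split over a tame extension, and suppose that $p$ does not divide the order of their Weyl groups.

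Under these hypotheses Kaletha [K2] attaches an L-packet $\Pi_\varphi$ to every *supercuspidal* parameter $\varphi:W_F\to{}^LG$, that is, every parameter whose image lies in no proper parabolic subgroup.

Let $\eta:G\to G'$ be an $F$-homomorphism such that

1. the kernel of $d\eta$ is central;
2. the cokernel of $\eta$ is abelian.

**Theorem 1.** *Let $\varphi'$ be a supercuspidal parameter of $G'$ and let $\varphi={}^L\eta\circ\varphi'$. For every $\pi'\in\Pi_{\varphi'}$, the representation $\pi'\circ\eta$ is a finite direct sum of irreducible supercuspidal representations belonging to $\Pi_\varphi$.*

The packets consist of the constituents of representations $\pi_{S,\theta}$ attached to tame $F$-non-singular elliptic pairs $(S,\theta)$, which we simply call *pairs*. The *pullback* of a pair $(S',\theta')$ of $G'$ is $(\eta^{-1}(S'),\theta'\circ\eta)$. The group $G'(F)$ acts on $G$ through the common adjoint group.

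**Theorem 2.** *The pullback $(S,\theta)$ of a pair $(S',\theta')$ is a pair, and*
$$\pi_{S',\theta'}\circ\eta\;\cong\bigoplus_{c\,\in\, G'(F)/\eta(G(F))S'(F)}\pi_{{}^cS,{}^c\theta}.$$
*The sum is finite.*

### Previous work

Theorem 1 is a form of Borel's desideratum [Bor, 10.3(5)], with the hypotheses on $\eta$ introduced by Solleveld [Sol]. For quasi-split $G$, both theorems are due to Bourgeois and Mezo [BM, Theorems 1.1 and 2.4], who also indicate how that restriction should be removed. For regular parameters they prove a refinement conjectured by Solleveld [BM, Theorem 1.2].

Their proof factors $\eta$ into a central quotient and an embedding. For the embedding it uses the restriction theory of [Bou]. For the quotient it follows Yu's construction step by step, using the Deligne–Lusztig character formula and a comparison of special isomorphisms from [Nev]. The four resulting Mackey decompositions are then merged. On the Galois side it compares centralizers of inertia and matches admissible embeddings.

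I know of no other proof of the general statement. Cotner and Feng [CF] have compared Kaletha's parametrization with that of Fargues–Scholze, which is compatible with $\eta$. That much deeper comparison gives equality on all of $W_F$ only in certain cases.

### What is new

The new result is Proposition 5. Let $\iota:\tilde G\to G$ be the simply connected cover of the derived group. Then $\pi_{S,\theta}$ is induced from a representation $\lambda$ of a group $\iota(Q)S(F)$, with $Q\subset\tilde G(F)$, and
$$\lambda(\iota(q)s)=\theta(s)\,\Lambda(q,\bar s).$$
Here $\bar s$ is the image of $s$ in the adjoint group, and $Q$ and $\Lambda$ depend only on data on $\tilde G$. Since $G$ and $G'$ have the same $\tilde G$, Theorem 2 follows in a few lines.

We do not factor $\eta$, and we use no result of [BM], [Bou] or [Nev]. Schur's lemma and a trace replace the comparison of special isomorphisms. A map of rank-one local systems replaces the character computation. On the Galois side we pass from pairs to parameters, so no centralizers need to be compared.

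Section 2 recalls the definitions. The proof occupies Sections 3–5, and Section 6 deduces the refinement.

## 2. The construction

### 2.1 Conventions

If $G$ is a torus, so is $G'$. Theorem 1 is then the functoriality of the Langlands correspondence for tori [Bor, §9], and Theorem 2 is trivial. So assume that $G$ is not a torus. Then $p$ is odd.

By (2), $\eta(G)$ contains $G'_{\rm der}$. By (1), $d\eta$ is injective on root spaces. Hence $\eta$ maps $Z(G)^\circ$ into $Z(G')$ and restricts to a central isogeny $G_{\rm der}\to G'_{\rm der}$.

Thus $G$ and $G'$ have the same adjoint group $G_{\rm ad}$ and the same simply connected cover $\tilde G$, with $\iota'=\eta\circ\iota$. A bar denotes the image in $G_{\rm ad}$, which acts on $\tilde G$, $G$ and $G'$. The preimage $S=\eta^{-1}(S')$ of a maximal torus is a maximal torus, and $G/S=G'/S'$.

The map $\eta$ identifies roots, coroots, reduced buildings, and root groups with their filtrations. It maps each filtration subgroup of a tame torus $S$ into the corresponding subgroup of $S'$. It therefore does the same for all the filtration subgroups below. These remarks also apply to $\iota$, which satisfies (1) and (2).

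### 2.2 Pairs and Howe factorizations

Let $S\subset G$ be an elliptic maximal torus split by a finite tame Galois extension $E/F$, and let $\theta$ be a character of $S(F)$. Let $R$ be the root system of $S$. Let $x$ be the unique Galois-fixed point of the apartment of $S$ in the reduced building over $E$.

Let $r_0<\dots<r_{d-1}$ be the positive numbers that occur as depths of the characters
$$\theta_\alpha=\theta\circ N_{E/F}\circ\alpha^\vee\qquad(\alpha\in R)$$
of $E^\times$, and put $r_{-1}=0$. For $0\le i\le d$, let $G^i\supset S$ be the twisted Levi subgroup whose roots are the $\alpha$ with $\operatorname{depth}\theta_\alpha\le r_{i-1}$. Thus $G^d=G$. Put $G^{-1}=S$. None of this depends on $E$.

By [K2, Definition 3.4.1], $(S,\theta)$ is a *pair* if:

- $S$ is maximally unramified in $G^0$, that is, it is the centralizer of a maximal split torus of $G^0_{F^{\rm ur}}$;
- for each relative coroot $a^\vee$ of that split torus in $G^0_{F^{\rm ur}}$, the character $\theta\circ N_{F_1/F}\circ a^\vee$ is nontrivial on $O_{F_1}^\times$, where $F_1/F$ is a sufficiently large finite unramified extension.

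Every pair has a *Howe factorization* [K1, Definition 3.6.2, Proposition 3.6.7]. This is a sequence of characters $\phi_i$ of $G^i(F)$, for $-1\le i\le d$, with the following properties.

- **(H1)** $\theta=\prod_i\phi_i|_{S(F)}$.
- **(H2)** For $i\ge0$, $\phi_i$ is trivial on the image of $G^i_{\rm sc}(F)$, where $G^i_{\rm sc}$ is the simply connected cover of $G^i_{\rm der}$. The character $\phi_{-1}$ is trivial on $S(F)_{0+}$, and is trivial if $G^0=S$.
- **(H3)** For $0\le i<d$, $\phi_i$ is trivial on $G^i(F)_{x,r_i+}$, and $\phi_i\circ N_{E/F}\circ\alpha^\vee$ is nontrivial on $E^\times_{r_i}$ for every root $\alpha$ of $G^{i+1}$ outside $G^i$.
- **(H4)** If $\operatorname{depth}\theta>r_{d-1}$, then $\phi_d$ has the same depth as $\theta$. Otherwise $\phi_d=1$.

Given (H2), condition (H3) is equivalent to the usual requirement that $\phi_i$ be $G^{i+1}$-generic of depth $r_i$ [K1, Lemma 3.6.8].

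### 2.3 The representation $\pi_{S,\theta}$

For $0\le i<d$, consider the subgroup of $G(E)$ generated by $S(E)_u$, the groups $U_\alpha(E)_{x,u}$ for the roots of $G^i$, and the groups $U_\alpha(E)_{x,v}$ for the other roots of $G^{i+1}$. Let $J_i(u,v)$ be its intersection with $G(F)$. Put
$$J_i=J_i(r_i,\tfrac{r_i}2),\qquad J_i^+=J_i(r_i,\tfrac{r_i}2+),$$
$$L^0=S(F)\,G^0(F)_{x,0},\qquad L=L^0J_0\cdots J_{d-1}.$$
Then
$$\pi_{S,\theta}=\operatorname{c-Ind}_L^{G(F)}\lambda,\qquad \lambda=\epsilon\otimes\kappa_{-1}\otimes\kappa_0\otimes\dots\otimes\kappa_d,$$
with the factors described below. One usually first induces $\kappa_{-1}$ from $L^0$ to the stabilizer $G^0(F)_x$. Induction in stages and the projection formula give the form above.

The representation $\pi_{S,\theta}$ is a finite direct sum of irreducible supercuspidal representations, and its isomorphism class is independent of all choices [K2, §3.4].

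**The Deligne–Lusztig factor** ([K1, §3.4.4], [K2, §2.6]). Let $\mathsf G$ be the connected reductive quotient of $G^0$ at $x$. Let $\mathsf S$ be the maximal torus given by $S$, so that $\mathsf S(k)=S(F)_0/S(F)_{0+}$. Let $\psi$ be the character of $\mathsf S(k)$ given by $\phi_{-1}$.

Choose a Borel subgroup $\mathsf B=\mathsf S\mathsf U$ over $\bar k$. The variety
$$Y=\{g\mathsf U: g^{-1}\mathrm{Fr}(g)\in\mathsf U\,\mathrm{Fr}(\mathsf U)\}$$
is a right $\mathsf S(k)$-torsor over the Deligne–Lusztig variety $X\subset\mathsf G/\mathsf B$. Fix $\overline{\mathbb Q}_\ell\cong\mathbb C$. Then $\kappa_{-1}$ acts on the eigenspace $H^n_c(Y)_\psi$, where $n=\dim Y$, as follows:

- $G^0(F)_{x,0}$ acts by left translation;
- $s\in S(F)$ acts by $\phi_{-1}(s)$ times conjugation by $s$;
- the groups $J_i$ act trivially.

**The Heisenberg–Weil factors** ([Yu, §§4, 11]; see also [Fin, §2]). Let $0\le i<d$. The group $J_i^+$ is generated by $G^i(F)_{x,r_i}$ and $J_i(r_i+,\frac{r_i}2+)$. It has a character $\hat\phi_i$ equal to $\phi_i$ on the first subgroup and trivial on the second.

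The pairing $\hat\phi_i([a,b])$, with values in $\mu_p\cong\mathbb F_p$, is a nondegenerate symplectic form on $V_i=J_i/J_i^+$. Up to isomorphism, $J_i$ has a unique irreducible representation on which $J_i^+$ acts by $\hat\phi_i$, the *Heisenberg representation*. The representation $\kappa_i$ extends it to $L$, and:

- $J_l$ acts by the scalar $\phi_i$ if $l<i$, and trivially if $l>i$;
- $g\in L^0$ acts by $\phi_i(g)\,\omega_{V_i}(g)$, where $\omega_{V_i}$ is the Weil representation of $\mathrm{Sp}(V_i)$ and $g$ acts on $V_i$ by conjugation.

Yu uses a "special isomorphism" to realize $\omega_{V_i}$ on this space. We will not need to know how.

**The characters.** The factor $\kappa_d$ is $\phi_d$. The factor $\epsilon$ is the sign character of [FKS, Theorem 3.4 and §4.1]. It is trivial on the $J_i$. On $L^0$ it is by definition a product, over $0\le i<d$, of characters pulled back along $G^{i+1}\to G^{i+1}_{\rm ad}$. The $i$-th of these is determined by $G^{i+1}_{\rm ad}$, the image of $G^i$ in it, $x$ and $r_i$.

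### 2.4 The packets

A pair determines $\chi$-data for $R$ [FKS, §4.2 and Notation 4.3.4]. They are computed from the root system with its Galois action and the characters $\theta\circ N_{F_\alpha/F}\circ\alpha^\vee$, where $F_\alpha$ is the field of definition of $\alpha$.

The $\chi$-data give a Langlands–Shelstad embedding ${}^Lj:{}^LS\to{}^LG$. Let $\varphi_\theta:W_F\to{}^LS$ be the parameter of $\theta$, and put
$$\varphi_{S,\theta}={}^Lj\circ\varphi_\theta .$$

A point $y=gS\in(G/S)(F)$ gives an $F$-embedding $\operatorname{Ad}(g):S\to G$, and these are exactly the admissible $F$-embeddings. Transporting $(S,\theta)$ along this embedding gives a pair $(S_y,\theta_y)$.

Kaletha's definition of the packets ([K2, Proposition 4.1.8 and §4.2], recalled in [FKS, §4.4]) reads as follows.

> **(P)** Up to conjugacy, the supercuspidal parameters are the $\varphi_{S,\theta}$. The packet of $\varphi_{S,\theta}$ is the set of irreducible constituents of the representations $\pi_{S_y,\theta_y}$, for $y\in(G/S)(F)$.

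This also holds when $G$ is not quasi-split, because elliptic maximal tori transfer to all inner forms [K1, §3.2].

In [BM] the sign $\epsilon$ is absorbed into $\theta$. The proof of Theorem 2 applies word for word with $\epsilon$ omitted, so it also covers their normalization.

## 3. Passing to the simply connected cover

Fix a pair $(S,\theta)$ of $G$. Put $\tilde S=\iota^{-1}(S)$ and $\tilde G^i=\iota^{-1}(G^i)$. A tilde on any other object of §2.3 means that it is formed in $\tilde G$, with the same $x$ and $r_i$.

The first lemma is a standard descent argument; compare [BM, Lemma 2.6].

**Lemma 3.** *Let $(A,t)$ be $(G^0(F)_{x,0},0)$, or $(J_i,r_i)$, or $(G(F)_{x,r},r)$ with $r>0$. Then*
$$A=\iota(\tilde A)\,S(F)_t.$$

*Proof.* Let $K=F^{\rm ur}$ in the first case and $K=E$ in the others. Then $A$ is the group of Galois-fixed points of a group $A(K)$ generated by $S(K)_t$ and filtration subgroups of root groups. These subgroups are normalized by $S(K)_t$ and come from $\tilde G$. Hence
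$$A(K)=\iota(\tilde A(K))\,S(K)_t.$$

We use two standard facts:
$$\tilde A(K)\cap\tilde S(K)=\tilde S(K)_t,\qquad H^1(\mathrm{Gal}(K/F),\tilde S(K)_t)=1.$$
For $t=0$ they are [K1, Lemma 3.4.6] and Lang's theorem for the connected Néron model. For $t>0$ they are [BT, 6.4.48] and [Yu, Proposition 2.2].

Write $g\in A$ as $\iota(h)s$, with $h\in\tilde A(K)$ and $s\in S(K)_t$. For $\sigma\in\mathrm{Gal}(K/F)$ we have $\iota(h^{-1}\sigma(h))=s\,\sigma(s)^{-1}\in S(K)$. So the cocycle $h^{-1}\sigma(h)$ takes values in $\tilde S(K)_t$, and it equals $z\,\sigma(z)^{-1}$ for some $z\in\tilde S(K)_t$. Then $hz\in\tilde A$ and $\iota(hz)^{-1}g\in S(F)_t$. The reverse inclusion is clear. ∎

**Lemma 4.** *The pullback $(S,\theta)$ of a pair $(S',\theta')$ of $G'$ is a pair, with the same $x$, $r_i$ and $\tilde G^i$. For every Howe factorization $(\phi_i')$ of $\theta'$ there is a Howe factorization $(\phi_i)$ of $\theta$ such that $\phi_i\circ\iota=\phi'_i\circ\iota'$ for all $i$.*

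*Proof.* The tori $S$ and $S'$ have the same image $S_{\rm ad}$ in $G_{\rm ad}$, so $S$ is elliptic. It is isogenous to $S_{\rm ad}\times G/G_{\rm der}$, so it is tame. Choose $E$ to split both $S$ and $S'$.

The $r_i$, the roots of the $G^i$, and the two conditions defining a pair involve only the root system with its Galois action and the values of $\theta$ on norms of coroots. These agree for $(S,\theta)$ and $(S',\theta')$. This proves the first assertion.

The characters $\phi_i=\phi_i'\circ\eta$ satisfy (H1)–(H3), because $\eta$ respects coroots and simply connected covers and maps filtration subgroups into filtration subgroups.

It remains to arrange (H4). Let $r>r_{d-1}$. Then $\theta=\phi_d$ on $S(F)_r$. Since $\phi_d\circ\iota=1$, Lemma 3 shows that $\phi_d$ is trivial on $G(F)_{x,r}$ if and only if $\theta$ is trivial on $S(F)_r$. So (H4) holds if $\operatorname{depth}\theta>r_{d-1}$.

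Otherwise $\phi_d$ is trivial on $G(F)_{x,r_{d-1}+}$, and we replace $(\phi_{d-1},\phi_d)$ by $(\phi_{d-1}\phi_d,1)$. This does not change the pullbacks to $\tilde G$, and it preserves (H1)–(H3). If $d=0$, we use here that $G^0=G\neq S$. ∎

Now fix a Howe factorization of $\theta$ and put $\tilde\phi_i=\phi_i\circ\iota$. By Lemma 4 applied to $\iota$, this is a Howe factorization for the pair $(\tilde S,\theta\circ\iota)$. Put
$$\mathcal D=\big(\tilde G,\tilde S,(\tilde G^i),(r_i),(\tilde\phi_i)\big),\qquad Q=\tilde G^0(F)_{x,0}\,\tilde J_0\cdots\tilde J_{d-1}.$$
The group $Q$ depends only on $\mathcal D$.

**Proposition 5.**

(a) $L=\iota(Q)\,S(F)$.

(b) *One can realize $\lambda$ on a vector space depending only on $\mathcal D$, in such a way that*
$$\lambda(\iota(q)s)=\theta(s)\,\Lambda(q,\bar s)\qquad(q\in Q,\ s\in S(F)),$$
*where the operator $\Lambda(q,\bar s)$ depends only on $\mathcal D$, $q$ and $\bar s\in G_{\rm ad}(F)$, and not on $G$.*

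The shape of this formula is suggested by Kaletha's depth-zero construction [K1, §3.4.4].

*Proof.* Part (a) follows from Lemma 3, since $S(F)$ normalizes $\iota(Q)$.

For (b), first note that $\epsilon(\iota(q)s)$ depends only on $\mathcal D$, $q$ and $\bar s$, because $G^{i+1}$ and $\tilde G^{i+1}$ have the same adjoint group. By (H1), it therefore suffices to realize each $\kappa_i$ so that the operators
$$\kappa_i(\iota(q))\qquad\text{and}\qquad\phi_i(s)^{-1}\kappa_i(s)\tag{$*$}$$
are given in terms of $\mathcal D$, $q$ and $\bar s$. We may assume that $q$ lies in $\tilde G^0(F)_{x,0}$ or in some $\tilde J_l$.

*The case $i=d$.* Both operators are $1$.

*The case $0\le i<d$.* Fix a model $(\tau,\mathcal H)$ of the Heisenberg representation of $\tilde J_i$.

By Lemma 3, $J_i=\iota(\tilde J_i)\,J_i^+$. Since $J_i^+$ acts by scalars, $\kappa_i\circ\iota$ is irreducible on $\tilde J_i$. The subgroup $\tilde J_i^+$ acts by $\hat\phi_i\circ\iota$. This is the character attached to $\tilde\phi_i$, as one checks on the two subgroups that generate $\tilde J_i^+$. We may therefore realize $\kappa_i$ on $\mathcal H$ so that
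$$\kappa_i\circ\iota=\tau\quad\text{on }\tilde J_i.$$
For $l\neq i$, the group $\tilde J_l$ acts by the scalar $\tilde\phi_i$ or trivially.

The map $\tilde V_i\to V_i$ is surjective and preserves the symplectic forms. The form on $\tilde V_i$ is nondegenerate, so the map is an isomorphism. Hence, for $g\in L^0$, the operator $B=\phi_i(g)^{-1}\kappa_i(g)$ satisfies
$$B\,\tau(a)\,B^{-1}=\tau(\operatorname{Ad}(\bar g)a)\quad(a\in\tilde J_i),\qquad \operatorname{tr}B=\operatorname{tr}\omega_{\tilde V_i}(\bar g).$$
Both conditions involve only $\mathcal D$ and $\bar g$. By Schur's lemma, the first determines $B$ up to a scalar. The second determines the scalar, provided that the character of a Weil representation never vanishes.

This nonvanishing is an observation of Howe [How]. The Weil representation $\omega_V$ acts on the space of an irreducible representation of the Heisenberg group $V\times\mathbb F_p$. The images of the elements $(v,0)$ form a basis of the endomorphisms of that space. For $\gamma\in\mathrm{Sp}(V)$, conjugation by $\omega_V(\gamma)$ permutes this basis as $\gamma$ permutes $V$. Taking the trace of this conjugation gives
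$$|\operatorname{tr}\omega_V(\gamma)|^2=\#V^\gamma\ge1 .$$

So $B$ depends only on $\mathcal D$ and $\bar g$. Taking $g=s$ settles the second operator in $(*)$. Taking $g=\iota(q)$ with $q\in\tilde G^0(F)_{x,0}$ settles the first, since $\phi_i(\iota(q))=\tilde\phi_i(q)$.

*The case $i=-1$.* We use the torsor argument of [DL, §1], which also appears in an appendix of [K2].

The map $\iota$ induces a $k$-homomorphism $\tilde{\mathsf G}\to\mathsf G$ that maps $\tilde{\mathsf S}$ into $\mathsf S$. It identifies the root groups, since these are the depth-zero quotients of the root groups over $F^{\rm ur}$. It therefore identifies the flag varieties.

Fix a Borel subgroup $\tilde{\mathsf B}\supset\tilde{\mathsf S}$ and let $\mathsf B$ correspond to it. Then $\tilde X=X$, and $\iota$ gives a map $f:\tilde Y\to Y$ over $X$ that is equivariant for $\tilde{\mathsf S}(k)\to\mathsf S(k)$.

We have $H_c^n(Y)_\psi=H^n_c(X,\mathcal F_\psi)$. Here $\mathcal F_\psi$ is the rank-one local system whose stalks are the lines of $\psi$-eigenfunctions on the fibres of $Y\to X$. Composition with $f$ gives a morphism $\mathcal F_\psi\to\mathcal F_{\tilde\psi}$. A nonzero eigenfunction vanishes nowhere on its fibre, so this morphism is nonzero on every stalk. It is thus an isomorphism, and so is
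$$f^*:H^n_c(Y)_\psi\longrightarrow H^n_c(\tilde Y)_{\tilde\psi}.$$

Use $f^*$ to realize $\kappa_{-1}$ on the right-hand side. The map $f$ commutes with left translation by $\tilde G^0(F)_{x,0}$ and with conjugation by $\bar s$. So the first operator in $(*)$ is left translation by $q$ if $q\in\tilde G^0(F)_{x,0}$, and is trivial if $q\in\tilde J_l$. The second is induced by conjugation by $\bar s$ on $\tilde Y$. ∎

## 4. Parameters

Fix $\Gamma$-stable pinnings of $\hat G$ and $\hat G'$, with maximal tori $\hat T$ and $\hat T'$. As usual, $\hat\eta:\hat G'\to\hat G$ is the homomorphism dual to $\eta$ that respects the pinnings, and ${}^L\eta=\hat\eta\rtimes\mathrm{id}$.

**Lemma 6.** *If $(S,\theta)$ is the pullback of $(S',\theta')$, then $\varphi_{S,\theta}$ is conjugate to ${}^L\eta\circ\varphi_{S',\theta'}$.*

*Proof.* The two pairs have the same root system $R$, the same Galois action on it, and the same values on norms of coroots. So they have the same $\chi$-data.

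Choose a positive system $R^+$. It identifies $\hat S$ with $\hat T$, $\hat S'$ with $\hat T'$, and the dual of $\eta|_S$ with $\hat\eta|_{\hat T'}$. It also identifies $R$ with the set of coroots of either dual group. By its definition in [LS, §§2.4–2.6],
$${}^Lj(t\rtimes w)=t\cdot\prod_{\alpha\in R}\alpha(z_\alpha(w))\cdot n(u_w)\rtimes w .$$
Here $u_w$ is the Weyl group element with $u_wR^+=wR^+$, and $n$ is the Tits section attached to the pinning. The numbers $z_\alpha(w)\in\mathbb C^\times$ are products of signs and values of the $\chi$-data. They depend only on $R$ with its Galois action, $R^+$, the $\chi$-data, and choices of orbit and coset representatives.

Make the same choices for $G'$. Then ${}^Lj'$ is given by the same formula, with the same $u_w$ and $z_\alpha(w)$. Since $\hat\eta$ respects coroots and Tits sections,
$${}^L\eta\circ{}^Lj'={}^Lj\circ{}^L(\eta|_S).$$
Compose with $\varphi_{\theta'}$. By functoriality for tori, ${}^L(\eta|_S)\circ\varphi_{\theta'}$ is a parameter of $\theta'\circ\eta=\theta$. ∎

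## 5. Proofs of the theorems

*Proof of Theorem 2.* By Lemma 4, $(S,\theta)$ is a pair, and we can choose Howe factorizations of $\theta$ and $\theta'$ that give the same $\mathcal D$. Proposition 5(a) gives
$$L=\iota(Q)S(F),\qquad L'=\iota'(Q)S'(F),$$
with the same $Q$. Since $\iota'=\eta\circ\iota$ and $S=\eta^{-1}(S')$, it follows that
$$\{g\in G(F):\eta(g)\in L'\}=L,\qquad \eta(G(F))\,L'=\eta(G(F))\,S'(F).$$
By Proposition 5(b), for $q\in Q$ and $s\in S(F)$,
$$\lambda'\big(\eta(\iota(q)s)\big)=\theta'(\eta(s))\,\Lambda(q,\bar s)=\lambda(\iota(q)s).$$
Thus $\lambda'\circ\eta=\lambda$ on $L$.

Let $M$ be the space of $\lambda'$. The space of $\pi_{S',\theta'}$ is $\bigoplus_{c\in G'(F)/L'}cM$, and $G(F)$ permutes the summands through $\eta$. The stabilizer of the summand $M$ is $L$, which acts on it by $\lambda$. So the sum $U$ of the summands in its orbit is $\pi_{S,\theta}$.

For $c\in G'(F)$ and $g\in G(F)$ we have
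$$c^{-1}\eta(g)c=\eta(\operatorname{Ad}(\bar c)^{-1}g).$$
Hence $\eta(G(F))$ is normal in $G'(F)$, and the whole space is the direct sum of the $cU$ over $c\in G'(F)/\eta(G(F))S'(F)$. The same identity shows that $G(F)$ acts on $cU$ by $\pi_{S,\theta}\circ\operatorname{Ad}(\bar c)^{-1}$. By transport of structure, this is $\pi_{{}^cS,{}^c\theta}$.

Finally, the index set is the set of $G(F)$-orbits in
$$G'(F)/S'(F)\subset(G'/S')(F)=(G/S)(F).$$
The set $G(F)\backslash(G/S)(F)$ embeds in the finite group $H^1(F,S)$, so the sum is finite. ∎

*Proof of Theorem 1.* By (P), $\pi'$ is a direct summand of $\pi_{S',\theta'}$ for some pair with parameter $\varphi'$. By Lemma 6, the pullback $(S,\theta)$ has parameter $\varphi$. In particular, $\varphi$ is supercuspidal.

Each pair $({}^cS,{}^c\theta)$ in Theorem 2 equals $(S_y,\theta_y)$ for the point $y=cS'$ of $(G/S)(F)$. By (P), $\pi_{S',\theta'}\circ\eta$ is therefore a finite direct sum of members of $\Pi_\varphi$. The same then holds for its subrepresentation $\pi'\circ\eta$. ∎

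**Remark.** The proof does not require $\eta$ to preserve depth or to be surjective on positive-depth filtration subgroups. Both can fail even for surjective $\eta$, as the map $(g,t)\mapsto(g,t^p)$ on $\mathrm{SL}_2\times\mathbb G_m$ shows.

## 6. Component groups

Fix a pair $(S',\theta')$ with parameter $\varphi'$, and let $(S,\theta)$ be its pullback. Put $\mathcal E=(G/S)(F)=(G'/S')(F)$.

The map $gS\mapsto(\sigma\mapsto g^{-1}\sigma(g))$ identifies $G(F)\backslash\mathcal E$ with $\ker(H^1(F,S)\to H^1(F,G))$. By Tate–Nakayama duality and Kottwitz's theorem ([Kot, Theorem 1.2]; [Tha] in positive characteristic), this kernel is the character group of
$$C=\pi_0\big(\hat S^\Gamma/Z(\hat G)^\Gamma\big).$$
If the orbit of $y$ corresponds to the character $\varrho$, write $\pi_\varrho=\pi_{S_y,\theta_y}$. Define $C'$ and $\pi'_{\varrho'}$ in the same way. The map $\hat\eta$ induces a homomorphism $C'\to C$.

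**Corollary 7.** *For every character $\varrho'$ of $C'$,*
$$\pi'_{\varrho'}\circ\eta\;\cong\;\bigoplus_{\varrho}\operatorname{Hom}_{C'}(\varrho',\varrho\circ\hat\eta)\otimes\pi_\varrho ,$$
*where $\varrho$ runs over the characters of $C$. In particular, every member of $\Pi_\varphi$ occurs in $\pi'\circ\eta$ for some $\pi'\in\Pi_{\varphi'}$.*

*Proof.* For $y\in\mathcal E$, the pair $(S_y,\theta_y)$ is the pullback of $(S'_y,\theta'_y)$, and the stabilizer of $y$ in $G'(F)$ is $S'_y(F)$. So Theorem 2 says that
$$\pi_{S'_y,\theta'_y}\circ\eta\;\cong\bigoplus_{z\in G(F)\backslash G'(F)y}\pi_{S_z,\theta_z}.$$
The sum runs over a fibre of the map $G(F)\backslash\mathcal E\to G'(F)\backslash\mathcal E$. On cocycles this map is induced by $\eta:S\to S'$. By the functoriality of Tate–Nakayama duality, it is $\varrho\mapsto\varrho\circ\hat\eta$. ∎

If $\varphi$ and $\varphi'$ are regular, then $\hat S^\Gamma$ and $(\hat S')^\Gamma$ are their centralizers, and the $\pi_\varrho$ and $\pi'_{\varrho'}$ are irreducible [K1, §5.3]. Corollary 7 is then [BM, Theorem 1.2].
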